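# Borel regularity of thimble integrals in all dimensions, including multivalued phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fantini and Fenyes proved that a one-dimensional thimble integral through a nondegenerate critical point is the Borel sum of its asymptotic expansion, provided it converges absolutely. We first remove the restrictions on the dimension and the critical locus. Our main theorem then proves convergence, instead of assuming it, when the phase is a primitive of a closed meromorphic 1-form on a compact complex manifold of any dimension. Such a phase is in general multivalued, and its critical values may be dense. We prove an exponential bound on all sheets of the Borel plane. If there are no critical points at infinity, Borel regularity holds in all but countably many directions. In general it holds outside a set of directions of Hausdorff dimension zero, and this set can be uncountable.

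## 1. Introduction

### 1.1 Definitions

Let $Y$ be a complex manifold of dimension $n$, with a holomorphic function $f$ and a holomorphic $n$-form $\nu$. Let $S$ be a closed oriented $(n-1)$-manifold. A *thimble in direction $\theta$* is a smooth map
$$\Gamma:(0,\infty)\times S\to Y,\qquad f(\Gamma(s,y))=se^{i\theta},$$
such that $\Gamma((0,1]\times S)$ is relatively compact. A *thimble germ* is such a map on $(0,\varepsilon]\times S$ with relatively compact image. Lefschetz thimbles, with the critical value normalized to $0$, are examples with $S=S^{n-1}$. We write $\Gamma_s=\Gamma(s,\cdot)$, and $\Gamma_{\le L}$ for the part $s\le L$. We write $\int_\Gamma|\nu|$ for the integral of the density $|\Gamma^*\nu|$.

Since $df\neq0$ along $\Gamma$, the *period* $\iota(se^{i\theta})=\int_{\Gamma_s}\nu/df$ is defined. Fubini's theorem gives
$$\int_\Gamma F(f)\,\nu=\int_0^{e^{i\theta}\infty}F(\zeta)\iota(\zeta)\,d\zeta, \tag{1.1}$$
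and the right side converges absolutely if the left side does.

Write $\mathcal L^\theta\varphi=\int_0^{e^{i\theta}\infty}e^{-z\zeta}\varphi\,d\zeta$. A *Nilsson series* is a series $\sum_b\zeta^{b-1}Q_b(\log\zeta)$, where $b$ runs over the positive rationals with a fixed denominator and the $Q_b$ are polynomials of bounded degree. Its termwise Laplace transform has the form $\sum_b z^{-b}P_b(\log z)$. The inverse operation is the Borel transform $\mathcal B$.

Following [FF], a function $I(z)$ is *Borel regular in direction $\theta$* if:

- it has an asymptotic expansion $\tilde I$ of this form as $z\to\infty$ around the direction $-\theta$;
- $\mathcal B\tilde I$ converges near $0$ and continues analytically along $e^{i\theta}(0,\infty)$;
- $I=\mathcal L^\theta\mathcal B\tilde I$, with absolute convergence, in some half-plane $\operatorname{Re}(ze^{i\theta})>\Lambda$.

By Watson's lemma, $\mathcal L^\theta\varphi$ is Borel regular whenever $\varphi$ is a convergent Nilsson series that continues along the ray and has an absolutely convergent Laplace integral.

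### 1.2 Previous results

Fantini and Fenyes [FF, Theorem 1.10] prove that $\int_\Gamma e^{-zf}\nu$ is Borel regular if $n=1$, the critical point is nondegenerate, and the integral converges absolutely. They leave higher dimensions as a problem.

For single-valued algebraic phases, the higher-dimensional theory is established. The local theory is due to Malgrange [Ma]. Pham [Ph] and Delabaere–Howls [DH] treat polynomials under hypotheses at infinity, and Kontsevich–Soibelman [KS] treat regular functions on smooth varieties. See [SSV] for a treatment in physics. In the algebraic case the Borel transform has finitely many singular points.

The harder case is that of a multivalued phase, where only the closed form $\alpha=df$ is given. Kontsevich and Soibelman construct a wall-crossing structure for such forms, prove that it is analytic, and draw consequences for resurgence. About the thimble integrals themselves they write: "Even the convergence of integrals is not obvious (they can possibly diverge for the higher-dimensional analogs of the square-tiled surfaces)" [KS, §1.4]. They leave the comparison of the formal and analytic theories as a conjecture [KS, Conjecture 4.7.1], which is reinterpreted in [RH]. The one-dimensional example of the Gamma function is worked out in [KS] and [LLT]. I know of no earlier summability theorem for closed 1-forms in arbitrary dimension.

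### 1.3 Results

The first theorem answers the question of [FF] under their convergence hypothesis. Its proof is a short combination of known tools.

**Theorem A.** *Let $Y,f,\nu$ be arbitrary and let $\Gamma$ be a thimble. If $\int_\Gamma e^{-zf}\nu$ converges absolutely for some $z$, then it is Borel regular.*

The main theorem concerns the following setting.

- $\bar X$ is a compact connected complex manifold of dimension $n$, and $X$ is the complement of a proper, possibly empty, analytic subset.
- $\alpha\ne0$ is a closed holomorphic 1-form on $X$, and $\nu$ is a holomorphic $n$-form on $X$. Both are meromorphic on $\bar X$.
- $K$ is a compact connected component of the zero set of $\alpha$ in $X$. It may be degenerate or singular. Nothing is assumed about the other components.

This includes all smooth algebraic varieties with regular forms $\alpha$ and $\nu$.

Let $\Pi\cong\mathbb Z^d$ be the group of periods of $\alpha$. Let $p:\tilde X\to X$ be the associated covering with group $\Pi$, on which $\alpha=df$. Lift $K$ to $\tilde X$ and normalize $f|_K=0$. Fix a thimble germ in direction $0$ that *emanates from $K$*, meaning that its slices approach $K$ uniformly as $s\to0$.

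By Lemma 2 below, its period $\iota$ is a convergent Nilsson series. The termwise Laplace transform $\tilde I$ of $\iota$ is the saddle point expansion. Put
$$\iota_N(\zeta)=\int_0^\zeta\frac{(\zeta-t)^{N-1}}{(N-1)!}\,\iota(t)\,dt=\mathcal B(z^{-N}\tilde I).$$

We say there are *no critical points at infinity* if $\bar X\setminus X$ is a simple normal crossing (snc) divisor, and near each of its points there is a holomorphic vector field $w$ tangent to it with $\alpha(w)=1$. This holds if $X$ is compact. It also holds if the boundary is snc and $\alpha$ is logarithmic with nonzero residue along every component.

Suppose we are given $s_0>0$ and an increasing family of finite sets $\Omega_L\subset\mathbb C$. A unit-speed polygonal path $c:[0,L]\to\mathbb C$, with $L\ge s_0$, is *admissible* if $c([s_0,L])\cap\Omega_L=\emptyset$ and $c(s)=se^{i\theta}$ on $[0,s_0]$ for some $|\theta|\le2\pi$. The number $\theta$ selects the branch of $\iota$. A direction $\theta\in[-2\pi,2\pi]$ is *non-Stokes* if $e^{i\theta}[s_0,\infty)$ misses every $\Omega_L$. All but countably many directions are non-Stokes.

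**Theorem B.** *There are constants $s_0,C,\Lambda>0$, an integer $N\ge1$, and an increasing family of sets $\Omega_L$ with $\#\Omega_L\le C(1+L)^d$, such that the following hold.*

1. *The germ $\iota$ continues analytically along every admissible path $c$. If $c$ has length $L$ and $m$ edges, then*
$$|\iota_N(c(L))|\le Ce^{\Lambda(L+m)},$$
*however close $c$ comes to $\Omega_L$.*

2. *For every non-Stokes $\theta$ there is a thimble $\Gamma^\theta$ emanating from $K$ with period $\iota$. It can be deformed, changing $f$ by at most $1$, to a cycle $\hat\Gamma^\theta$ for which $I_\theta(z)=\int_{\hat\Gamma^\theta}e^{-zf}\nu$ converges absolutely when $\operatorname{Re}(ze^{i\theta})>\Lambda$. Moreover*
$$I_\theta=z^N\mathcal L^\theta\iota_N .$$
*Hence $I_\theta\sim\tilde I$, and $z^{-N}I_\theta$ is Borel regular.*

3. *If there are no critical points at infinity, then for every non-Stokes $\theta$,*
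$$\int_{\Gamma^\theta_{\le L}}|\nu|\le Ce^{\Lambda L}\qquad\text{and}\qquad I_\theta=\int_{\Gamma^\theta}e^{-zf}\nu=\mathcal L^\theta\iota .$$
*So $I_\theta$ itself is Borel regular. In general, the same conclusions hold for all $\theta$ outside a set of Hausdorff dimension zero, with $C$ depending on $\theta$.*

4. *At every $\theta_0\in(-2\pi,2\pi)$, the two limits of $I_\theta$ as $\theta\to\theta_0^\pm$ exist for $\operatorname{Re}(ze^{i\theta_0})>\Lambda$. They equal $z^N$ times the Laplace transforms of the lateral boundary values of $\iota_N$.*

Part 1 includes endless continuability in the sense of [CNP]. The new content is the exponential bound, the convergence of the integrals, and their identification with the Borel sums. Section 7 shows that the exceptional set in part 3 is unavoidable.

In the situation of part 3, formula (1.1) shows that *any* thimble with period $\iota$ has the improper integral $\lim_{L\to\infty}\int_{\Gamma_{\le L}}e^{-zf}\nu=I_\theta$. I do not claim absolute convergence over the gradient thimble of a prescribed metric, nor the full comparison conjecture of [KS].

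**Method.** A point of a thimble may pass near critical points about $L$ times before $|f|$ reaches $L$. Under a gradient flow, a passage at distance $\varepsilon$ can distort lengths by a power of $1/\varepsilon$. Multiplying these losses gives no exponential bound. We use instead a connection that commutes with a radial flow near the critical set. The distortion on the way in is then undone on the way out, and each passage costs a bounded factor. The use of vector fields adapted to a normal crossing fibre goes back to A'Campo [AC] and Clemens [Cl].

**Conventions.** We identify real and holomorphic tangent bundles, so vector fields can be multiplied by complex functions. "Tangent to a divisor" means tangent to each local branch. The constant $C$ may change from line to line.

## 2. Periods and the proof of Theorem A

The first lemma is classical and goes back to Leray.

**Lemma 1.** *Let $\gamma_s:S\to Y$ be a continuous family of smooth maps avoiding the critical points of $f$, with $f\circ\gamma_s=c(s)$. Then $\int_{\gamma_s}\nu/df$ is the value at $c(s)$ of a holomorphic germ continued analytically along $c$.*

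*Proof.* Fix $s$. Since $f$ is a submersion near the compact set $\gamma_s(S)$, the map $\gamma_s$ extends to a smooth family $\gamma'_t:S\to f^{-1}(t)$ for $t$ in a disc about $c(s)$. Integrating the closed form $\nu$ over $S$ gives the closed 1-form $(\int_{\gamma'_t}\nu/df)\,dt$ on this disc. Its coefficient is therefore holomorphic.

For nearby values of $s$, the resulting cycles in a common fibre are uniformly close, hence homotopic in that fibre. The form $\nu/df$ is closed on fibres, so the germs agree. ∎

**Lemma 2.** *The period of a thimble germ is a convergent Nilsson series near $0$.*

*Proof.* We may take $\theta=0$. Embed $Y$ real-analytically in a Euclidean space, and choose a compact subanalytic set $W\subset Y$ containing the germ. The function $f$ has finitely many critical values on $W$.

By Hardt triviality and triangulation [vdD, Chapters 8–9], for small $\varepsilon$ there are a compact polyhedron $F$ and a globally subanalytic homeomorphism
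$$h:(0,\varepsilon)\times F\to W\cap f^{-1}((0,\varepsilon)),\qquad f\circ h_s=s.$$
The maps $h_s^{-1}\Gamma_s:S\to F$ are mutually homotopic. They therefore define one homology class, which we represent by a simplicial cycle $\sigma$. Then $\iota(s)=\int_{h_s(\sigma)}\nu/df$.

A parameter integral of a globally subanalytic function is a polynomial in globally subanalytic functions of the parameter and their logarithms [CLR], [CM]. A globally subanalytic function of one variable is a convergent Puiseux series near $0^+$. Hence $\iota$ is a polynomial in $\log s$ whose coefficients are convergent Puiseux series.

Finally, the bounded subanalytic chain $h((0,\varepsilon)\times\sigma)$ has finite $n$-volume. So $\iota$ is integrable at $0$, and all its exponents exceed $-1$. ∎

**Proof of Theorem A.** By (1.1), the integral equals $\mathcal L^\theta\iota$, which converges absolutely in a half-plane. By Lemmas 1 and 2, $\iota$ is a convergent Nilsson series continued along the ray. Watson's lemma completes the proof. ∎

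## 3. A good model

Put $X^\circ=X\setminus\{\alpha=0\}$. Compactifications adapted to $\alpha$ are also used in [KS].

**Lemma 3.** *There is a modification $M\to\bar X$, with $M$ a compact manifold, such that the preimage $D$ of $\bar X\setminus X$ is a normal crossing divisor. There are also a compact divisor $Z\subset M$ and a holomorphic function $g$ on a neighbourhood $U$ of $Z$, with these properties.*

*(i) $M\setminus(D\cup Z)$ maps isomorphically onto $X^\circ$.*

*(ii) On $M\setminus Z$ there is a smooth vector field $w$, tangent to $D$, with $\alpha(w)=1$.*

*(iii) $\alpha=dg$ on $U$. With $E=g^{-1}(0)$, the divisor $D\cup E$ is snc in $U$, and $Z$ is a union of components of $E$.*

*If there are no critical points at infinity, we can take $Z\cap D=\emptyset$.*

*Proof.* **Step 1: the poles.** Skip this step if there are no critical points at infinity. By Hironaka's theorem, make the boundary $D$ an snc divisor. Laurent expansion shows that locally
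$$\alpha=dh+\sum\lambda_j\,dx_j/x_j,$$
where the $x_j$ define the branches of $D$, the $\lambda_j$ are constants, and $h$ is meromorphic with poles on $D$.

Two choices of $h$ differ by a holomorphic function. So $\mathcal O+\mathcal Oh$ is a global coherent fractional ideal, trivial off $D$. Principalize it by blowing up over $D$, keeping $D$ snc. Now at each point either $h$ is holomorphic, or $1/h$ is holomorphic and vanishes there.

In the first case $\alpha$ is logarithmic. In the second case $1/h$ is a unit times a monomial, divisible by $x_1$ say. Then $\alpha(x_1\partial_1)$ is $h$ times a unit. So $x_1\partial_1/\alpha(x_1\partial_1)$ is a holomorphic field tangent to $D$ on which $\alpha$ equals $1$.

**Step 2: the critical set.** Let $Z_1$ be the closed set of points near which no such holomorphic field exists. Then $Z_1\cap X=\{\alpha=0\}$. At a point of $Z_1$, the form $\alpha$ is logarithmic and vanishes as a section of $\Omega^1(\log D)$. Its residues, which are constants, are therefore zero. So $\alpha$ is holomorphic near that point, and $Z_1$ is locally the zero set of this section. In particular $Z_1$ is analytic.

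On each stratum of $(\bar X,D)$, the set $Z_1$ is the critical set of the restriction of a local primitive of $\alpha$. Local primitives are thus locally constant on $Z_1$. The ones that vanish on $Z_1$ glue to a function $g$ on a neighbourhood of $Z_1$.

**Step 3: resolution.** Off $Z_1$, the function $g$ is a submersion on every stratum. So $D\cup\{g=0\}$ is already snc there. Principalize the ideal of $Z_1$. Then apply embedded resolution to $D\cup\{g=0\}$, in the version that is an isomorphism over the snc locus ([BM1, §12], [BM2, §§1, 3]; these results hold in the analytic category).

These modifications are isomorphisms away from the compact set $Z_1$, so they extend globally. Let $Z$ be the preimage of $Z_1$. A partition of unity gives (ii). ∎

The preimage $Z_K$ of $K$ is open and closed in $Z$, and misses $D$. Shrink $U$ so that the union $U_K$ of its components meeting $Z_K$ misses $D$ and $Z\setminus Z_K$. If there are no critical points at infinity, also arrange that $U\cap D=\emptyset$.

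Fix a Riemannian metric $|\cdot|$ on $M$. Let $\rho\le1$ be a Hermitian norm of the canonical section of $\mathcal O(D)$. For some $q\ge0$,
$$|\nu|\le C\rho^{-q}. \tag{3.1}$$
If a smooth field $v$ is tangent to $\{x_j=0\}$, then $vx_j=O(|x_j|)$. Hence
$$v\log\rho\ \text{ is bounded on compact sets, for every smooth } v \text{ tangent to } D. \tag{3.2}$$

## 4. A tube around the critical set

Choose a smooth proper function $\psi:U\to[0,\infty)$ that vanishes near $Z$. Put $E[a,b]=E\cap\{a\le\psi\le b\}$.

Let $E_1,\dots,E_\ell$ be the components of $E$ meeting the compact set $E[0,7]$. Let $k_i$ be the order of $g$ along $E_i$, and let $e_i$ be a Hermitian norm of the canonical section of $\mathcal O(E_i)$. Fix a Hermitian metric $G$ on the logarithmic tangent bundle $T_U(-\log E)$. It gives a Riemannian metric on $U\setminus E$.

**Lemma 4.** *For each $\varepsilon>0$ there is a smooth vector field $\xi$ near $E[0,7]$, tangent to $D\cup E$, such that:*

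*(a) $\xi g=g$, the norm $|\xi|_G$ is bounded, and $|\operatorname{Lie}_\xi G|_G\le2\varepsilon$;*

*(b) near $E[1,7]$ we have $\xi=gw'$, where $w'$ is smooth and tangent to $D$, and $w'g=1$;*

*(c) there is $c_0>0$ such that $\xi\log e_i\ge c_0$ wherever $0<e_i\le c_0$.*

*Proof.* Cover $E[0,7]$ by finitely many charts in which $g$ is a monomial and $D\cup E$ consists of coordinate hyperplanes. Fix $i$. In a chart that meets $E_i=\{x_j=0\}$, take the field $k_i^{-1}x_j\partial_j$. In any other chart, take the corresponding field for some component of $E$ that meets it. Patch these fields by a partition of unity. The result is a smooth section $\xi_i$ of $T(-\log E)$, tangent to $D$, with $\xi_ig=g$.

The restriction of $x_j\partial_j$ to $E_i$, as a section of $T(-\log E)$, does not depend on the chart. So near a point of $E_i$,
$$\xi_i=k_i^{-1}x_j\partial_j+x_j\vartheta,$$
where $\vartheta$ is a smooth section of $T(-\log E)$.

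Replace each coordinate defining a branch of $E$ by its logarithm. In these coordinates the first term is a constant field. The second term and its first derivatives are $O(|x_j|)$. The coefficients of $G$ are smooth functions of $x$, so their derivatives along $\xi_i$ are also $O(|x_j|)$. Therefore, on a fixed compact neighbourhood of $E[0,7]$,
$$|\operatorname{Lie}_{\xi_i}G|_G\le Ce_i,\qquad \xi_i\log e_l=\delta_{il}/k_i+O(e_i),\qquad |d\log e_i|_G\le C .$$

Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For small $\mu>0$ put
$$\chi_i=\chi(\mu\log e_i),\qquad a_i=\chi_i\Big/\sum_l\chi_l,\qquad \xi=\sum_ia_i\xi_i .$$
We work on the neighbourhood of $E[0,7]$ where some $e_l<e^{-2/\mu}$, so that $\sum\chi_l\ge1$. There $|da_i|_G\le C\mu$, and $e_i\le e^{-1/\mu}$ on the support of $a_i$. Hence
$$|\operatorname{Lie}_\xi G|_G\le\sum_i a_i|\operatorname{Lie}_{\xi_i}G|_G+2\sum_i|da_i|_G|\xi_i|_G\le C(e^{-1/\mu}+\mu),$$
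with $C$ independent of $\mu$. This gives (a) for small $\mu$.

Where $e_i\le e^{-2/\mu}$ we have $a_i\ge1/\ell$ and $\xi\log e_i=a_i/k_i+O(e^{-1/\mu})$. This gives (c).

By Lemma 3(ii), along $E[1,7]$ the divisor of $g$ is smooth and reduced, and shares no branch with $D$. For small $\mu$ we thus have $\xi=\xi_i$ near $E_i\cap E[1,7]$. There each local field $x_j\partial_j$ is $g$ times a holomorphic field tangent to $D$. This gives (b). ∎

Put $\kappa=1/\max k_i$, and fix $\xi$ with $\varepsilon=\kappa/n$. Write $g=re^{i\phi}$.

**The collar.** For $y\in E$ near $E[2,5]$ and small $t\in\mathbb C$, let $\Phi(y,t)$ be the image of $y$ under the time-one flow of $tw'$. Then $g(\Phi(y,t))=t$. By the inverse function theorem and compactness, $\Phi$ gives product coordinates on a neighbourhood of $E[2,5]$. In these coordinates $D$ is a product, and $\xi=r\partial_r$.

Using a cutoff, modify $\psi$ in this neighbourhood, without changing it on $E$, so that $\psi(\Phi(y,t))=\psi(y)$ near $E[2,5]$. For small $\delta\in(0,1]$ define compact sets
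$$T=\{\psi\le5,\ r\le\delta\},\quad T_1=\{\psi\le4,\ r\le\delta/2\},\quad T_2=\{\psi\le4,\ r\le\delta/4\}.$$
By compactness we may assume that $T$ lies in the domain of $\xi$, and that
$$T\cap\{\psi\ge2\}=\Phi\big(E[2,5]\times\{|t|\le\delta\}\big),$$
with $\psi$ independent of $t$ on this set. We call this set the *collar*. It may be empty.

**Radial coordinates.** The backward flow of $\xi$ decreases $r$ and preserves $\psi$ in the collar. So it preserves $T$. Put $\Sigma=T\cap\{r=\delta\}$ and $\Sigma_1=\Sigma\cap\{\psi\le4\}$. Every point of $T\setminus E$ is uniquely of the form
$$R_r(y):=\exp\big(\log(r/\delta)\,\xi\big)(y),\qquad y\in\Sigma,\quad 0<r\le\delta .$$
The set $T_1\setminus E$ corresponds to $y\in\Sigma_1$ and $r\le\delta/2$.

Let $M^\circ=M\setminus(D\cup(E\cap T))$, which is a subset of $X^\circ$. Call a tangent vector $v$ *vertical* if $\alpha(v)=0$. For a vertical vector at $x\in M^\circ$, define
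$$\|v\|_*=|dR_r^{-1}v|,\qquad\rho_*(x)=\rho(y)\qquad\text{if }x=R_r(y)\in T_1.$$
Outside $T_1$, put $\|v\|_*=|v|$ and $\rho_*=\rho$. For $r\ge\delta/4$, the map $R_r$ is a flow for bounded time. By (3.2),
$$\|v\|_*\asymp|v|\quad\text{and}\quad\rho_*\asymp\rho\qquad\text{outside }T_2. \tag{4.1}$$

**Lemma 5.** *There is a real number $a\le1$ such that, for vertical vectors at points of $T_1\cap M^\circ$,*
$$|\nu(\xi,v_1,\dots,v_{n-1})|\le Cr^a\rho_*^{-q}\prod_j\|v_j\|_* .$$
*On components of $U$ that miss $D$, this holds with $a=\kappa/n>0$.*

*Proof.* In a monomial chart, $|dx_1\wedge\dots\wedge dx_n|_G$ is comparable to the product of the $|x_j|$ over the branches of $E$. This product is at most $Cr^\kappa$. So $|\nu|_G\le Cr^\kappa\rho^{-q}$.

By Lemma 4(a), $R_r$ expands $G$-lengths by at most $(\delta/r)^{\kappa/n}$. On the compact set $\Sigma$, the metric $G$ is comparable to $|\cdot|$. Hence the left side is at most $Cr^{\kappa/n}\rho^{-q}\prod\|v_j\|_*$.

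By (3.2), $\rho(R_r(y))\ge(r/\delta)^{C_1}\rho(y)$ for some $C_1\geq 0$. We may therefore take $a=\kappa/n-qC_1$. On a part of $T$ lying in components that miss $D$, the function $\rho$ is bounded below, and this loss does not occur. ∎

## 5. A connection with exponential growth

Near $\Sigma$, patch $igw$ with the field $\partial_\phi$ of the collar. This gives a smooth field $\eta$, tangent to $D$, with $\eta g=ig$, and with $\eta=\partial_\phi$ where $\psi\ge3$. It is tangent to $\Sigma$.

Restrict $\eta$ to $\Sigma$, and extend it to $T\setminus E$ by requiring invariance under the maps $R_r$. The extension is still tangent to $D$, satisfies $\eta g=ig$, and equals $\partial_\phi$ where $\psi\ge3$. For $u\in\mathbb C$ put
$$H^T(u)=\operatorname{Re}(u/g)\,\xi+\operatorname{Im}(u/g)\,\eta .$$
Then $\alpha(H^T(u))=u$. Where $\psi\ge3$, this is the constant field $\dot t=u$ in the collar coordinates. So it extends smoothly across $E$ away from the compact set $B=E[0,3]$.

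Choose a cutoff $\chi_0$, supported in $\{\psi<5,\ r<\delta\}$ and equal to $1$ near $T_1$. Set
$$H(u)=\chi_0H^T(u)+(1-\chi_0)\,uw .$$
This field is smooth on $M\setminus B$, tangent to $D$, and real-linear in $u$. It satisfies $\alpha(H(u))=u$.

A *trajectory* over a path $c$ is a solution of $\dot x=H(\dot c)$. Along a trajectory, put $\varpi=|\dot\phi|$ when $x\in T_1$, and $\varpi=0$ otherwise.

**Lemma 6 (main estimate).** *Let $x(s)$ be a trajectory in $M^\circ$ over a unit-speed polygonal path of length at most $L$ with at most $m\ge 1$ edges. Let $v(s)$ be a vertical vector carried by the linearized flow. Then $\|v\|_*$ and $\rho_*(x)$ change by factors of at most $e^{C(L+m)}$. Moreover,*
$$\int\varpi\,ds\le C(L+m),\qquad \int_{\{s:\,x(s)\in T_1\}}r^{\kappa/n-1}\,ds\le C(L+m).$$

*Proof.* Divide the path into at most $4L/\delta+m$ straight pieces of length at most $\delta/4$. It suffices to show that on each piece the two factors and the two integrals are bounded by a constant.

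*Case 1: the trajectory misses $T_2$ on this piece.* It then lies in the closure of $M\setminus T_2$, which is a compact subset of $M\setminus B$. On this set the fields $H(u)$ with $|u|=1$ are uniformly bounded in $C^1$. Gronwall's inequality, (3.2) and (4.1) bound the two factors. At points of $T_1$ we have $r\ge\delta/4$ and $\varpi\le4/\delta$. This bounds the integrals.

*Case 2: the trajectory meets $T_2$.* Near $T_1$ we have $H=H^T$. Under this field $|\dot r|\le1$, and $\psi$ is constant wherever $\psi\ge3$. So the trajectory remains in $T_1$ throughout the piece.

The value $g(x(s))$ moves at unit speed along a straight segment that misses $0$. Hence $\int|\dot\phi|\,ds\le\pi$. Also $r\ge|s-s_*|$ for some real $s_*$, which bounds $\int r^{\kappa/n-1}ds$.

Write $x(s)=R_{r(s)}(y(s))$, and let $s_1$ be the initial time of the piece. Since $\eta$ is invariant under the maps $R_r$,
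$$y(s)=\exp\big((\phi(s)-\phi(s_1))\,\eta\big)(y(s_1)).$$
The functions $r(s)$ and $\phi(s)$ are the same for all nearby trajectories starting in the same fibre. Therefore $dR_{r(s)}^{-1}v(s)$ is obtained from $dR_{r(s_1)}^{-1}v(s_1)$ by the differential of this same flow. This is the flow of a fixed smooth field tangent to $D$, on the compact invariant set $\Sigma_1$, for time at most $\pi$. So $\|v\|_*$ and $\rho_*$ change by bounded factors. ∎

## 6. Proof of Theorem B

### 6.1 The beginning of the thimble

Identify a neighbourhood of $K$ with its chosen lift, so that $f=g$ on $U_K$. Take a slice of the given germ very close to $Z_K$, and apply the flow of $i\xi$ for time $\theta$, where $|\theta|\le2\pi$. This flow multiplies $g$ by $e^{i\theta}$ and preserves $Z_K$. So we may assume that all the rotated cycles lie in
$$T\cap\{\psi<1\}\cap\bigcup_{E_i\subset Z_K}\{e_i\le c_0\}.$$

Let $\gamma_\theta:S\to\Sigma_1$ be their radial projections. Choose $s_0\in(\delta/4,\delta/2)$ and put
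$$\Gamma^\theta_s=R_s\circ\gamma_\theta,\qquad0<s\le s_0 .$$
By Lemma 4(c), this germ emanates from $K$. By Lemma 1, its period is the continuation $\iota(se^{i\theta})$. The maps $\gamma_\theta$ form a compact smooth family away from $D$. Lemma 5 therefore gives
$$\int_{\Gamma^\theta_{\le s_0}}|\nu|\le C\int_0^{s_0}s^{\kappa/n-1}ds\le C. \tag{6.1}$$

### 6.2 The singular sets

Let $D_\alpha\subset D$ be the polar divisor of $\alpha$. It misses $U$. Removing a proper analytic subset induces a surjection of fundamental groups, so $\alpha$ has the same period group $\Pi$ on $X$, on $X^\circ$ and on $M\setminus D_\alpha$.

The period homomorphism thus defines a class in $H^1(M\setminus D_\alpha,\mathbb Z^d)$. This class vanishes on $U$, because $\alpha$ is exact there. The logarithmic de Rham complex computes the cohomology of the complement of a normal crossing divisor [Vo, §8.2]. So the class is represented by a closed $\mathbb C^d$-valued 1-form $\beta$ that is locally a smooth form plus smooth multiples of the forms $dx_j/x_j$ for the branches of $D_\alpha$.

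Subtract from $\beta$ the differential of a cutoff of its primitive on $U$. We may then assume that $\beta=0$ on a neighbourhood $U'\subset U$ of $T$ with finitely many components. Since $H(u)$ is tangent to $D$ and smooth on the compact set $M\setminus U'$,
$$|\beta(H(u))|\le C|u|. \tag{6.2}$$

On $p^{-1}(X^\circ)$ write $\beta=db$. The group $\Pi\cong\mathbb Z^d$ acts on $b$ by the standard translations. On each component $V$ of $p^{-1}(U'\cap X^\circ)$, the functions $b$ and $f-g$ take constant values $b_V$ and $c_V$. These components form finitely many $\Pi$-orbits. Consequently, for any fixed $C_2$, the set
$$\Omega_L=\{c_V:\ |b_V|\le C_2(1+L)\}$$
has $O((1+L)^d)$ elements. There are only countably many $c_V$, so we may assume that none has modulus $s_0$.

Let $c$ be an admissible path with initial direction $\theta$. Consider the trajectories that start on $\Gamma^\theta_{s_0}$ at time $s_0$, lifted to $\tilde X$. Along them $f=c(s)$. By (6.2) they satisfy $|b|\le C_2(1+s)$, once $C_2$ is chosen large enough. Thus, whenever such a trajectory is in $T$,
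$$r\ge\operatorname{dist}(c(s),\Omega_s). \tag{6.3}$$

By admissibility the right side is bounded below on $[s_0,L]$. So the trajectories stay in a compact subset of $M\setminus B$, and they exist up to time $L$. They avoid $D$ by tangency, and hence lie in $M^\circ$.

Together with the initial piece, they sweep out a family $\Gamma:(0,L]\times S\to\tilde X$ with $f\circ\Gamma_s=c(s)$. By Lemma 1, $\iota$ continues along $c$, and for every entire function $F$,
$$\int_\Gamma F(f)\,\nu=\int_cF(t)\iota(t)\,dt. \tag{6.4}$$
For a non-Stokes ray this construction defines the thimble $\Gamma^\theta$. It is smooth at $s_0$, because $H(e^{i\theta})=\xi/s$ there.

Let $v_1,\dots,v_{n-1}$ be the images under $d\Gamma_s$ of an orthonormal frame for a fixed metric on $S$. The initial cycles form a compact family, so Lemma 6 gives
$$J:=\rho_*^{-q}\prod_j\|v_j\|_*\le Ce^{C(L+m)}\qquad(s_0\le s\le L). \tag{6.5}$$

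### 6.3 Pushing the cycle away from the critical set

Choose two smooth cutoffs on $[0,\infty)$:

- $\lambda$, with values in $[0,1]$, equal to $1$ on $[0,3]$ and to $0$ on $[7/2,\infty)$;
- $\sigma$, with values in $[0,\delta/4]$, positive at $0$ and equal to $0$ on $[\delta/4,\infty)$.

For $0\le\tau\le1$ define $P_\tau:M^\circ\to M^\circ$ on $T_1$ by
$$P_\tau(R_r(y))=R_{r'}(y),\qquad r'=r+\tau\lambda(\psi(y))\sigma(r),$$
and let it be the identity elsewhere. This is a smooth homotopy starting at the identity, and it is stationary outside $T_2$. It lifts to $\tilde X$, where it changes $f$ by an amount of modulus $r'-r\le1$.

Put $\hat\Gamma_s=\Gamma_s$ for $s\le s_0$, and $\hat\Gamma_s=P_1\circ\Gamma_s$ for $s\ge s_0$. The two formulas agree near $s_0$.

**Lemma 7.** *Fix an integer $N\ge1$ with $N-1+a>0$, and put $\zeta=c(L)$. Then*
$$\int_{\hat\Gamma}|\nu|\le Ce^{C(L+m)}. \tag{6.6}$$
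*If $F$ is entire and $|F(t)|\le A|t-\zeta|^{N-1}$ for $|t-\zeta|\le1$, then*
$$\Big|\int_\Gamma F(f)\,\nu-\int_{\hat\Gamma}F(f)\,\nu\Big|\le CAe^{C(L+m)}. \tag{6.7}$$

*Proof.* We first show that $(r,y)\mapsto P_1(R_r(y))$ extends smoothly to the compact set $[0,\delta/2]\times\Sigma_1$, and that $\rho(P_1(R_r(y)))\ge\rho(y)/C$.

Where $\psi\le3$, the radius $r'=r+\sigma(r)$ is bounded below, so $R_{r'}$ is a flow of $\xi$ for bounded time. Where $\psi\ge2$, the point $R_{r'}(y)$ is obtained from $y$ by flowing along $-e^{i\phi}w'$ for time $\delta-r'$. This is smooth up to $r'=0$. In both regions (3.2) gives the bound on $\rho$.

In the coordinates $(r,y)$, a trajectory has velocity $(\dot r,\dot\phi\,\eta)$, with $|\dot r|\le1$. It follows that
$$|\partial_s\hat\Gamma|\le C(1+\varpi),\qquad |dP_1v_j|\le C\|v_j\|_*,\qquad\rho\circ P_1\ge\rho_*/C .$$
The same bounds hold outside $T_1$, where $P_1$ is the identity. By (3.1), the density $|\hat\Gamma^*\nu|$ is at most $C(1+\varpi)J$ for $s\ge s_0$. Integrate first in $s$, and use Lemma 6, (6.5) and (6.1). This proves (6.6).

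The form $F(f)\nu$ is closed, and the homotopy $P_\tau\circ\Gamma$ is stationary at $s=s_0$. By Stokes' theorem, the difference in (6.7) is, up to sign, the integral over the end face $(\tau,y)\mapsto P_\tau(\Gamma_L(y))$.

On this face the $\tau$-derivative is $(\partial_\tau r'/r')\,\xi$. Modulo multiples of $\xi$, the other derivatives are the vertical vectors $dR_{r'}dR_r^{-1}v_j$. These have the same $*$-norms as the $v_j$, and $\rho_*$ is unchanged. Also $|f-\zeta|=r'-r\le r'$. By Lemma 5, the integral in $\tau$ is at most
$$CAJ\int_0^\delta (r')^{N-1}(r')^{a-1}\,dr'\le CAJ .$$
Integrating over $S$ and using (6.5) proves (6.7). ∎

### 6.4 Parts 1 and 2

Take $F(t)=(\zeta-t)^{N-1}/(N-1)!$. By (6.4), $\int_\Gamma F(f)\nu=\iota_N(\zeta)$. On $\hat\Gamma$ we have $|\zeta-f|\le L+1$. So Lemma 7 proves part 1 for large $\Lambda$.

Now let $c$ be a non-Stokes ray, so that $m=1$ and $\zeta=Le^{i\theta}$. On $\hat\Gamma^\theta_s$ we have
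$$|e^{-zf}|\le e^{|z|}e^{-s\operatorname{Re}(ze^{i\theta})}.$$
By (6.6), $I_\theta(z)$ converges absolutely for $\operatorname{Re}(ze^{i\theta})>\Lambda$, after enlarging $\Lambda$.

Fix such a $z$. Taylor's formula at $\zeta$ gives
$$F(t):=e^{-zt}-e^{-z\zeta}\sum_{k<N}\frac{z^k(\zeta-t)^k}{k!}=z^N\int_t^\zeta e^{-zu}\frac{(u-t)^{N-1}}{(N-1)!}\,du .$$
By (6.4), the second expression and Fubini's theorem,
$$\int_{\Gamma^\theta_{\le L}}F(f)\,\nu=z^N\int_0^\zeta e^{-zu}\iota_N(u)\,du .$$
By part 1, this tends to $z^N\mathcal L^\theta\iota_N$ as $L\to\infty$.

We may apply (6.7) with $A=C_z|e^{-z\zeta}|$. So replacing $\Gamma^\theta$ by $\hat\Gamma^\theta$ produces an error that tends to $0$. By (6.6), the integral over $\hat\Gamma^\theta_{\le L}$ of the Taylor polynomial is $O(|e^{-z\zeta}|(1+L)^Ne^{CL})$, which also tends to $0$. The remaining term tends to $I_\theta(z)$.

Hence $I_\theta=z^N\mathcal L^\theta\iota_N$. Watson's lemma completes the proof of part 2.

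### 6.5 Part 3

In $T_1$ we have $df(H(u))=u$ and $df(\xi)=g$. So for vertical vectors $v_j$,
$$\nu(H(u),v_1,\dots,v_{n-1})=\frac ug\,\nu(\xi,v_1,\dots,v_{n-1}).$$
By Lemma 5, for $s\ge s_0$ the density $|(\Gamma^\theta)^*\nu|$ is at most
$$Cr^{a-1}J\ \text{ in }T_1,\qquad CJ\ \text{ outside }T_1. \tag{6.8}$$

If there are no critical points at infinity, we can take $a=\kappa/n$. The last estimate of Lemma 6, together with (6.5) and (6.1), then gives $\int_{\Gamma^\theta_{\le L}}|\nu|\le Ce^{\Lambda L}$.

In general, let $\mathcal E$ consist of the Stokes directions and of those $\theta$ for which
$$\operatorname{dist}(se^{i\theta},\Omega_s)<e^{-s}$$
holds for arbitrarily large $s$. For large $k$, the directions for which this inequality holds with some $s\in[k,k+1]$ are covered by $O(k^d)$ intervals of length $O(e^{-k})$. The series $\sum_kk^de^{-k\epsilon}$ converges for every $\epsilon>0$, and the Stokes directions are countable. So $\mathcal E$ has Hausdorff dimension zero.

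For $\theta\notin\mathcal E$, (6.3) gives $r\ge c_\theta e^{-s}$ for all $s\ge s_0$, with $c_\theta>0$. Then (6.8) gives $\int_{\Gamma^\theta_{\le L}}|\nu|\le C_\theta e^{\Lambda L}$, after enlarging $\Lambda$ independently of $\theta$.

In both cases, (1.1) and Fubini's theorem give
$$\int_{\Gamma^\theta}e^{-zf}\nu=\mathcal L^\theta\iota=z^N\mathcal L^\theta\iota_N=I_\theta .$$
This function is Borel regular by Theorem A.

### 6.6 Part 4

Fix $L$. Since $\Omega_L$ is finite, all radii of length $L$ in a thin open sector on either side of $\theta_0$ are admissible. By part 1, $\iota_N$ is holomorphic and bounded in each of these two sectors. By Fatou's theorem it has boundary values almost everywhere on the ray of direction $\theta_0$.

The bound in part 1 is uniform in $\theta$. So dominated convergence applies to $I_\theta=z^N\mathcal L^\theta\iota_N$ as $\theta\to\theta_0^\pm$ through non-Stokes directions. This completes the proof of Theorem B. ∎

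## 7. Sharpness

Let $\wp$ be the Weierstrass function of the lattice $\mathbb Z[i]$. Choose $b\in\mathbb C$ with $2b\notin\mathbb Z[i]$, and put $Q(\zeta)=\wp(\zeta-b)-\wp(b)$. This elliptic function has simple zeros at $0$ and $2b$, and a double pole at $b$.

Let $\bar X$ be the double cover $y^2=Q(\zeta)$ of $\mathbb C/\mathbb Z[i]$. Let $\alpha=d\zeta$, and let $K$ be its simple zero over $\zeta=0$. Use the Lefschetz germ at $K$.

**The exceptional set can be uncountable.** Take $\nu=y\,d\zeta$, and let $X$ be the complement of its two poles. Then $\iota=\pm2Q^{1/2}$. For each integer $k\ge1$, the function
$$\theta\mapsto\int_0^\infty e^{-ks}|Q(se^{i\theta})|^{1/2}\,ds$$
is lower semicontinuous, by Fatou's lemma. It is infinite on the dense set of directions of the points of $b+\mathbb Z[i]$. So the directions where it is infinite for every $k$ form a dense $G_\delta$ set.

This set contains uncountably many non-Stokes directions. In these directions $\mathcal L^\theta\iota$ converges absolutely for no $z$. Thus the exceptional set in part 3 cannot be made countable, and the factor $z^{-N}$ in part 2 cannot be omitted.

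**The Nevanlinna–Sokal criterion does not apply.** Take $X=\bar X$ and the holomorphic form $\nu=d\zeta/y$. Part 3 gives Borel regularity in every non-Stokes direction. However, $\iota^2=4/Q$ has a pole at every lattice point, and every half-strip around a ray from $0$ contains nonzero lattice points. So $\iota$ is singular, away from $0$, in every such half-strip. The uniform Gevrey estimates of the Nevanlinna–Sokal theorem [So] would exclude these singularities in some half-strip. That criterion therefore cannot prove Theorem B, even for compact $X$.

**Exponential growth occurs.** Take $X=\mathbb C^*$, $f=x-1-\log x$ and $\nu=x^{-k-1}dx$, with $k\ge1$ an integer. On the thimble $x>0$ we have $\nu/df=x^{-k}/(x-1)$, so $|\iota(s)|\asymp e^{ks}$ as $s\to\infty$. The exponential bounds of Theorem B cannot be replaced by subexponential ones.
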